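# A Cramér–Wold theorem for random geometric objects and their shape descriptors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a sequence of random shapes converges in distribution if and only if its distance to each fixed shape does. This holds for compact metric spaces and for dendrograms under the Gromov–Hausdorff distance. It also holds for barcodes under the bottleneck distance and under the $p$-Wasserstein distance with $\ell^q$ ground norm, $1<p,q<\infty$. No tightness, moment or dimension condition is needed, and barcodes may have infinitely many bars. In particular, measures on these spaces are determined by their values on balls. This is the hypothesis behind inference by ball volumes, and among these spaces it had been stated only for bounded barcodes with a bounded number of bars. We also show that balls centered at the data need not suffice, and we construct a test that detects every fixed change in the distribution of a time series of shapes.

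***AMS subject classification:*** Primary 60B10, 62R40; secondary 60B05, 62R20, 62M10.

## 1 Introduction

The basic observation in geometric data analysis is a shape. It may be a point cloud, the compact metric space from which the cloud was sampled, or a descriptor such as a dendrogram or a persistence barcode. For example, a single-cell experiment produces one cloud of expression profiles per time point, and one asks whether the distribution of its shape changes as the cells develop. To answer such a question we need real-valued statistics that identify the law of a random shape.

For random vectors these are supplied by the Cramér–Wold theorem [9]: linear projections determine both the law and convergence in law. Spaces of shapes have no linear projections, and the natural substitute is the distance to a fixed shape. Knowing the law of every such distance amounts to knowing the probability of every ball. The framework of van Delft and Blumberg [22] for time series of geometric objects assumes that these probabilities determine the law. This is the *ball property*. It also underlies the limit theory in [20], and variants of it underlie inference by distance profiles [12] and metric distribution functions [24].

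However, Davies [10] showed that the ball property can fail on a compact metric space. It holds under various finite-dimensionality conditions [8] and, by a theorem of Preiss and Tišer [18], on separable Banach spaces. The recent account [21] lists Banach spaces and subsets of Hilbert space as the only known infinite-dimensional cases. Barcode space is neither (see [3]). The closest result is that of van Delft and Blumberg [23], which concerns barcodes with at most $N$ bars in a fixed box. This excludes the barcodes of Poisson point clouds and of Brownian paths, and it does not address the geometric objects themselves. One can separate laws by mapping barcodes into a vector space [7], but this gives up the metrics in which the stability theorems are stated.

In this article we establish the ball property for the Gromov–Hausdorff space, for dendrograms and for complete spaces of barcodes. We obtain it from a stronger statement (Theorem 3.1): convergence of the one-dimensional laws of the distances implies convergence in distribution, with no tightness assumption. The same holds for finite-dimensional distributions of processes.

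The spaces are introduced in Section 2. The proof, in Section 3, uses three different arguments. In the Gromov–Hausdorff space, we construct large balls whose limits form a class closed under intersections. Letting balls grow is the classical method in Banach spaces [14, 18]. Our centers modify the large simplexes of Ivanov and Tuzhilin [16], which by themselves do not separate spaces [15]. For dendrograms and the bottleneck distance, we show that every measure is nearly exhausted by disjoint small balls. This starts from the familiar device of rounding to a grid [6]. For the Wasserstein distance, we use centers consisting of very short bars and recover the law from the way these bars compete for the long bars of the random barcode. This last argument does not cover $p=1$, nor $q\in\{1,\infty\}$ with $p<\infty$, and we leave those cases open.

The centers cannot in general be taken from the data. We embed a version of Davies' example in the spaces of dendrograms and barcodes, which gives two mutually singular laws that agree on all balls centered in their supports (Proposition 3.6). In Section 4 we use fixed reference shapes instead, and obtain a consistent test for change. The longer part of the Wasserstein argument is given in the appendices.

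## 2 Framework

### 2.1 Spaces of shapes and shape descriptors

Let $\mathcal M$ be the set of isometry classes of nonempty compact metric spaces. A correspondence between $X$ and $Y$ is a subset of $X\times Y$ that projects onto both factors. Its distortion is the supremum of $|\partial_X(x,x')-\partial_Y(y,y')|$ over its elements $(x,y),(x',y')$. The Gromov–Hausdorff distance $d_{GH}(X,Y)$ is half the infimum of the distortions. Following [5], we identify dendrograms with ultrametric spaces, and we write $\mathcal U\subset\mathcal M$ for the compact ones.

Fix a closed interval $J\subseteq\mathbb R$ with nonempty interior, possibly unbounded. A *bar* is an interval $[b,d]=[u-h,u+h]\subseteq J$ with midpoint $u$ and half-length $h>0$. We also write it as $(u,h)$. A *barcode* is a countable multiset of bars. In a partial matching between two barcodes, an unmatched bar costs $h$ and a matched pair costs
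$$\Big(\tfrac12|b-b'|^q+\tfrac12|d-d'|^q\Big)^{1/q},$$
read as $\max(|b-b'|,|d-d'|)$ for $q=\infty$. The factors $\frac12$ only rescale the usual metrics.

The space $\mathscr B_\infty$ consists of the barcodes with finitely many bars above each positive length. Its metric is the bottleneck distance, the infimum over matchings of the largest cost, with $q=\infty$. The space $\mathscr B_{p,q}$ consists of the barcodes with
$$P(X):=\sum_{(u,h)\in X}h^p<\infty .$$
Its metric $W$ is the infimum over matchings of the $\ell^p$-norm of the costs. The case $p=q=2$ is the one used for Fréchet means [19]. All these spaces are complete and separable [1, 4, 11, 17].

We use four standard facts.

* **(F1)** A countable family of Borel functions that separates the points of a Polish space generates its Borel $\sigma$-algebra [2].
* **(F2)** A subset of $\mathcal M$ is relatively compact if the diameters of its members are bounded and, for each $\epsilon>0$, so are the sizes of their $\epsilon$-separated subsets [4].
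* **(F3)** A map from a compact metric space to itself that does not decrease distances is a surjective isometry [4].
* **(F4)** View barcodes as counting measures on the space of bars. Then $W(X_n,X)\to0$ if and only if $X_n\to X$ vaguely and $P(X_n)\to P(X)$ [11].

### 2.2 The Cramér–Wold property

Write $B(c,r)$ for the open ball in a metric space $(S,\partial)$, and $\Rightarrow$ for convergence in distribution.

**Definition 2.1.** A separable metric space $(S,\partial)$ has the *Cramér–Wold property* if, for all random elements $X,X_1,X_2,\dots$ of $S$,
$$\partial(X_n,c)\Rightarrow\partial(X,c)\quad\text{for every }c\in S \tag{1}$$
implies $X_n\Rightarrow X$.

The converse implication always holds. Taking a constant sequence shows that the Cramér–Wold property implies the ball property. By the triangle inequality, it suffices to check (1) on a dense set of centers, for instance finite metric spaces or finite barcodes with rational data.

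## 3 Characterizing laws of shapes via balls

**Theorem 3.1** (Cramér–Wold theorem for shapes). *Let $S$ be one of*

1. *$\mathcal M$;*
2. *$\mathcal U$ or $\mathscr B_\infty$;*
3. *$\mathscr B_{p,q}$ with $1<p,q<\infty$.*

*Let $k\ge1$. Give $S^k$ the maximum of the coordinate distances in cases 1 and 2, and their $\ell^p$-norm in case 3. Then $S^k$ has the Cramér–Wold property. In particular, Borel probability measures on $S^k$ are determined by their values on balls.*

Since finite-dimensional distributions determine weak convergence on a countable product of Polish spaces, we obtain the following.

**Corollary 3.2.** *For each of these spaces, the law of an $S$-valued process $(X_t:t\in\mathbb Z)$ is determined by the ball probabilities of its finite-dimensional distributions. A sequence of such processes converges in distribution to a given process if and only if (1) holds for every finite block of coordinates.*

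We prove the three cases in turn.

### 3.1 Compact metric spaces

For a real symmetric $m\times m$ matrix $A$ with $m\ge2$, define
$$H_A(X)=\min_{x_1,\dots,x_m\in X}\ \max_{i\ne j}\big(A_{ij}-\partial_X(x_i,x_j)\big).$$
The points need not be distinct. This function is $2$-Lipschitz on $\mathcal M$. On spaces of bounded diameter it is an affine function of a single distance.

**Lemma 3.3.** *Let $R>0$ and $R\ge\max|A_{ij}|$. Let $Y=\{y_0,\dots,y_m\}$ have distances*
$$\partial_Y(y_0,y_i)=3R,\qquad \partial_Y(y_i,y_j)=5R+A_{ij}\qquad(i,j\ge1,\ i\ne j).$$
*Then $Y\in\mathcal M$, and $2d_{GH}(X,Y)=5R+H_A(X)$ whenever $\operatorname{diam}X\le R$.*

*Proof.* The nonzero distances lie in $[3R,6R]$, so $Y$ is a metric space. Every correspondence contains pairs $(x_i,y_i)$ for $1\le i\le m$, so its distortion is at least $5R+H_A(X)$.

Conversely, take minimizing points $x_i$ and the correspondence
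$$\{(x_i,y_i):1\le i\le m\}\cup(X\times\{y_0\}).$$
Comparisons involving $y_0$ contribute at most $3R$. The remaining nonzero contributions are $5R+A_{ij}-\partial_X(x_i,x_j)\ge3R$. The distortion is therefore $5R+H_A(X)$. ∎

*Proof of Theorem 3.1, case 1.* Let $k=1$ and assume (1). The diameter is twice the distance to the one-point space, so the diameters of the $X_n$ are tight. Lemma 3.3 with $R\to\infty$ then gives
$$H_A(X_n)\Rightarrow H_A(X)\quad\text{for every }A. \tag{2}$$

We first deduce tightness of $(X_n)$. If all entries of $A$ equal $\epsilon>0$, then $F_m=\{H_A\le0\}$ is the set of spaces containing $m$ points at mutual distance at least $\epsilon$. These sets decrease to $\emptyset$ as $m\to\infty$, and (2) gives $\limsup_n\mathbb P(X_n\in F_m)\le\mathbb P(X\in F_m)$. Hence $\sup_n\mathbb P(X_n\in F_m)\to0$. Applying this along a sequence $\epsilon\to0$ and using (F2) proves tightness.

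By (2), every subsequential limit law agrees with the law of $X$ on the sets $U_A=\{H_A<0\}$. These sets form a $\pi$-system. Indeed, $U_A\cap U_{A'}=U_{A''}$, where $A''$ has diagonal blocks $A,A'$ and all other entries $-1$. Subtracting $s$ from the entries of $A$ shows that this system contains every set $\{H_A<s\}$. By (F1) and continuity in $A$, it remains to show that the functions $H_A$ separate the points of $\mathcal M$.

Suppose $H_A(Z)=H_A(Z')$ for all $A$, and let $(z_i)$ be dense in $Z$. If $A$ is the distance matrix of $z_1,\dots,z_m$, then $H_A(Z')=H_A(Z)\le0$. A diagonal argument now gives points $z_i'\in Z'$ with $\partial_{Z'}(z_i',z_j')\ge\partial_Z(z_i,z_j)$ for all $i,j$. The map $z_i'\mapsto z_i$ is well defined and $1$-Lipschitz. It extends to a surjection from a compact subset of $Z'$ onto $Z$. A right inverse $\phi:Z\to Z'$ does not decrease distances, and by symmetry there is such a map $\psi:Z'\to Z$. By (F3), both compositions are surjective isometries. Hence so is $\phi$.

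For general $k$, use the functions $\max_{i\le k}H_{A^i}(X^i)$ and apply Lemma 3.3 with a common $R$. Choosing all entries of $A^i$ equal to $-1$ removes coordinate $i$ from the events above, so both steps go through unchanged. ∎

### 3.2 Dendrograms and the bottleneck distance

Here we prove more. Goffman asked whether measures can be approximated by finitely many disjoint small balls, and Davies [10] showed that in general they cannot.

**Theorem 3.4.** *Let $S$ be $\mathcal U$ or $\mathscr B_\infty$, let $\mu$ be a Borel probability measure on $S^k$, and let $\epsilon>0$. There are finitely many disjoint balls of a common radius $r<\epsilon$ whose union has measure greater than $1-\epsilon$.*

*Proof.* It suffices to treat $k=1$. For larger $k$, apply that case with $\epsilon/k$ to the average of the marginals, and take products of the resulting balls.

*Dendrograms.* A compact ultrametric takes finitely many values above each positive level. By Fubini's theorem, we can choose $\rho<\epsilon$ so that, for $\mu$-almost every $X$, no distance in $X$ is an odd multiple of $\rho/2$.

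For such $X$, round each distance to the nearest multiple of $\rho$ and identify points at distance zero. Rounding is monotone, so the result is a finite ultrametric space $C$. The quotient map has distortion strictly less than $\rho/2$, so $X\in B(C,\rho/4)$.

There are countably many possible $C$. A correspondence between two non-isometric ones has distortion at least $\rho$. The balls $B(C,\rho/4)$ are therefore disjoint and cover almost every $X$, and finitely many of them suffice.

*Barcodes.* Choose a lattice $\Lambda=\theta+2r\mathbb Z$ with $r<\epsilon$ such that $[g-r,g+r]\subseteq J$ for all $g\in\Lambda\cap J$. The admissible $(\theta,r)$ contain a nonempty open set: place the nearest lattice point inside $J$ at distance about $3r/2$ from each finite endpoint. By Fubini's theorem, we may also assume that $\mu$-almost no barcode has an endpoint in $\Lambda$.

Call a bar *long* if it contains at least two lattice points. Its *type* is the pair $g<g'$ of the first and last of them. Let $\tau(X)$ be the finite multiset of types of the long bars of $X$. It takes countably many values. For a value $\tau$ and an integer $m>1/r$, let $C_{\tau,m}$ consist of

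* one bar $[g-r,g'+r]$ for each $(g,g')\in\tau$;
* $m$ copies of the auxiliary bar $[g-r+\frac1m,\,g+r-\frac1m]$ for each $g\in\Lambda\cap J$ with $|g|\le m$.

We claim that $B(C_{\tau,m},r)\subseteq\{X:\tau(X)=\tau\}$. Consider a matching of cost less than $r$ between $X$ and $C_{\tau,m}$. Each bar $[g-r,g'+r]$ must be matched. Its partner has endpoints in $(g-2r,g)$ and $(g',g'+2r)$, and so has type $(g,g')$. Each long bar of $X$ has half-length at least $r$ and must also be matched. It cannot be matched to an auxiliary bar, because the partner of an auxiliary bar lies inside some $(g-2r,g+2r)$. This proves the claim.

Conversely, suppose that $\tau(X)=\tau$ and that $X$ has no endpoint in $\Lambda$. Match the long bars according to type. Any other bar with $h\ge r$ contains exactly one lattice point $g$, and has endpoints in $(g-2r,g)$ and $(g,g+2r)$. There are finitely many such bars, so for large $m$ they can all be matched to auxiliary bars at cost less than $r$. The half-lengths of the remaining bars of both barcodes have supremum less than $r$. Thus $X\in B(C_{\tau,m},r)$ for all large $m$.

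It follows that $\mu(B(C_{\tau,m},r))\to\mu\{X:\tau(X)=\tau\}$. Take finitely many values $\tau$ of total probability greater than $1-\epsilon$, and then take $m$ large. ∎

*Proof of Theorem 3.1, case 2.* Let $\mu_n,\mu$ be the laws of $X_n,X$. By (1), $\liminf_n\mu_n(B)\ge\mu(B)$ for every open ball $B$. Let $V$ be open, and let $V_\epsilon$ be the set of points at distance at least $2\epsilon$ from its complement. Those balls of Theorem 3.4 that meet $V_\epsilon$ lie in $V$. Since they are disjoint,
$$\liminf_n\mu_n(V)\ge\mu(V_\epsilon)-\epsilon .$$
Let $\epsilon\to0$ and apply the portmanteau theorem. ∎

### 3.3 The Wasserstein distance

In this case one value of the Laplace transform of each $W^p(X,C)$ already determines the law.

**Theorem 3.5.** *Let $1<p,q<\infty$, and let $\eta$ be a finite signed Borel measure on $\mathscr B_{p,q}$. If*
$$\int e^{-W^p(X,C)}\,d\eta(X)=0$$
*for every finite barcode $C$, then $\eta=0$.*

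The proof is in Appendix A. It uses the *gain* from matching bars $x=(u,h)$ and $c=(v,h')$ instead of leaving both unmatched:
$$\gamma(x,c)=h^p+h'^p-N(u-v,h-h')^p,\qquad N(a,b)=\Big(\tfrac12|a-b|^q+\tfrac12|a+b|^q\Big)^{1/q}.$$
For finite $C$, let $G(X,C)\ge0$ be the supremum of the total gain over partial matchings. Then
$$W^p(X,C)=P(X)+P(C)-G(X,C). \tag{3}$$

*Proof of Theorem 3.1, case 3.* Let $k=1$ and assume (1). Taking the empty barcode as center shows that $P(X_n)$ is tight. Give barcodes the vague topology. Since $P$ is lower semicontinuous and bounds the number of bars in each compact set, the sets $\{(Y,s):P(Y)\le s\le R\}$ are compact. Hence $(X_n,P(X_n))$ is tight. Let $(Y,s)$ be a subsequential limit in distribution, so that $s\ge P(Y)$.

For finite $C$, the function $G(\cdot,C)$ is vaguely continuous on $\{P\le R\}$. Indeed, by Lemma B.1, bars with $h<\tau$ contribute $O(\tau)$ as $\tau\to0$, and the other bars with positive gain lie in a compact set. Also $G(Y,C)-s\le P(C)$ by (3). We may therefore pass to the limit in $\mathbb E\,e^{-W^p(X_n,C)}$, and (1) gives
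$$\mathbb E\big[e^{-(s-P(Y))}e^{-W^p(Y,C)}\big]=\mathbb E\,e^{-W^p(X,C)} .$$
By (F1), the vague topology and $W$ have the same Borel sets in $\mathscr B_{p,q}$. Theorem 3.5 shows that the measure $\mathbb E[e^{-(s-P(Y))};\,Y\in\cdot\,]$ is the law of $X$. Its total mass is one, so $s=P(Y)$ almost surely and $Y$ has the law of $X$. Thus $(X_n,P(X_n))\Rightarrow(X,P(X))$, and (F4) gives $X_n\Rightarrow X$ for $W$.

On $S^k$ the kernel $e^{-\partial^p}$ is a product. Theorem 3.5 extends to it one coordinate at a time, and the same argument applies. ∎

### 3.4 Balls centered at the data

The ball volume processes of [22] take their centers from the data, and the methods of [12, 24] take them from the supports. It is known that the law of such a process need not determine a metric measure space [13, Example 6.2]. For shapes, even knowing every ball centered in the supports does not suffice. The graphs below are those of Davies [10].

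**Proposition 3.6.** *Each of $\mathcal M$, $\mathcal U$ and $\mathscr B_\infty$ contains a compact set $Z$ carrying mutually singular probability measures $\mu,\nu$ with $\mu(B(z,r))=\nu(B(z,r))$ for all $z\in Z$ and $r>0$.*

*Proof.* For $j\ge1$ put $n=(j+1)^2$. Let $F_j$ be a complete graph on $n$ inner vertices, with $n$ leaves attached to each. Put adjacent vertices at distance $2^{-j}$ and other distinct vertices at distance $2^{1-j}$. Let $\sigma_j$ give mass $1/(n^2-n)$ to each leaf and mass $-1/(n^2-n)$ to each inner vertex. Then $\sigma_j$ has total mass $1$ and total variation $(n+1)/(n-1)$. It gives mass zero to the closed neighborhood of every vertex. Let $F_0$ consist of two points at distance $1$, with $\sigma_0$-masses $1$ and $-1$.

Give $Z=\prod_{j\ge0}F_j$ the maximum metric. For $j\ge1$, the density of $\sigma_j$ with respect to $|\sigma_j|/\|\sigma_j\|$ is within $O(j^{-2})$ of $1$ in $L^1$. The product of the densities therefore converges in $L^1$ and defines a finite signed measure $\sigma=\bigotimes_j\sigma_j$. It is nonzero because its marginal on $F_0$ is $\sigma_0$.

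A ball of radius $r\in(2^{-j},2^{1-j}]$, $j\ge1$, is a product whose $j$th factor is a closed neighborhood. A ball of radius $r>1$ is all of $Z$. So $\sigma$ vanishes on all balls, and we take for $\mu,\nu$ its normalized positive and negative parts.

It remains to embed $Z$. List the functions $z\mapsto\partial(z_j,v)$, $v\in F_j$, as $f_1,f_2,\dots$ in order of increasing $j$. Then $\partial(z,z')=\sup_i|f_i(z)-f_i(z')|$. Also $0\le f_i\le e_i$, where $e_i=2^{1-j}$ is nonincreasing and summable in $i$. Put
$$t_i(z)=f_i(z)+4\sum_{l\ge i}e_l .$$
Send $z$ to the compact ultrametric space $\{1,2,\dots,\infty\}$ with distances $t_{\min(i,l)}(z)$ for $i\ne l$, or to the barcode $\{[0,t_i(z)]:i\ge1\}$.

The number $t_i(z)$ is at least $4e_i$. It is within $e_i$ of $t_i(z')$ and at distance at least $3e_i$ from every other $t_l(z')$. So the identity correspondence and the identity matching are optimal. Twice the Gromov–Hausdorff distance and the bottleneck distance both equal $\partial(z,z')$. Rescaling and translating places the bars in $J$. ∎

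*Remark 3.7.* Draw two shapes independently, each from $\mu$ or from $\nu$. By Fubini's theorem, the law of their distance does not depend on these choices. If an independent sequence switches from $\mu$ to $\nu$, the partial sum process of [22] therefore has exactly the same mean as under stationarity.

## 4 Application: Detecting changes in shape

Let $Y_{1,T},\dots,Y_{T,T}$ take values in one of the spaces $S^k$ of Theorem 3.1. Taking blocks of $k$ consecutive shapes allows us to detect changes in serial dependence as well.

Enumerate as $(c_j,\lambda_j)$ all pairs consisting of a point of a countable dense subset of $S^k$ and a positive integer. Put $\varphi_j(y)=e^{-\lambda_j\partial(y,c_j)}$, which is an average of indicators of balls centered at $c_j$. Define
$$U_T(u,j)=\frac1T\sum_{t\le uT}\varphi_j(Y_{t,T})-\frac{\lfloor uT\rfloor}{T^2}\sum_{t\le T}\varphi_j(Y_{t,T}),\qquad \mathbb D_T=\sum_{j\ge1}2^{-j}\int_0^1U_T(u,j)^2\,du .$$

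**Assumption 4.1.**

(i) For almost every $u\in(0,1)$, the law of $Y_{\lceil uT\rceil,T}$ converges weakly to a law $\mu_u$.

(ii) $|\operatorname{Cov}(\varphi_j(Y_{s,T}),\varphi_j(Y_{t,T}))|\le a_{|s-t|}$ for all $j,s,t,T$, where $\sum_i a_i<\infty$.

Condition (i) allows both abrupt changes and the locally stationary processes of [22].

**Theorem 4.2.** *Let Assumption 4.1 hold. If the law of $Y_{t,T}$ does not depend on $t$, then $\mathbb E\,\mathbb D_T=O(1/T)$. If $u\mapsto\mu_u$ is not almost everywhere constant, then $\mathbb D_T$ converges in probability to a positive constant. Hence both error probabilities of the test that rejects when $\mathbb D_T>T^{-1/2}$ tend to zero.*

*Proof.* By (ii), $\operatorname{Var}U_T(u,j)\le2T^{-1}\sum_ia_i$. This gives the first claim, since then $\mathbb EU_T=0$.

In general, put $m_j(u)=\int\varphi_j\,d\mu_u$. By (i), the variance bound and bounded convergence, $\mathbb D_T$ converges in probability to
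$$\sum_j2^{-j}\int_0^1\Big(\int_0^um_j(v)\,dv-u\int_0^1m_j(v)\,dv\Big)^2du .$$
If this vanishes, then every $m_j$ is constant outside a common null set. For $u,v$ outside this set and $c$ in the dense set, $e^{-\partial(\cdot,c)}$ has the same moments, and hence the same law, under $\mu_u$ and $\mu_v$. Theorem 3.1 gives $\mu_u=\mu_v$. ∎

## Appendix A: Proof of Theorem 3.5

We give the main argument here and prove the two lemmas it uses in Appendix B. Put $d\tilde\eta=e^{-P}d\eta$. By (3), the hypothesis says that
$$\int e^{G(X,C)}\,d\tilde\eta(X)=0\quad\text{for every finite }C. \tag{4}$$
We will show that suitable factorial moment measures of $\tilde\eta$ vanish.

Bars with the same midpoint must be treated together. Let $\mathcal H$ be the set of nonincreasing sequences $\mathbf h=(h_1,h_2,\dots)$ with $h_1>0$ and $h_i\to0$. For a midpoint $u$ of $X$, let $\mathbf h_u\in\mathcal H$ list the half-lengths of the bars with midpoint $u$, padded with zeros.

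Call a Borel function $\Phi$ on $\mathcal H$ *admissible* if $|\Phi|\le K(1+h_1)^p\,1\{h_1\ge\theta\}$ for some $K,\theta>0$. Then $\sum_u|\Phi(\mathbf h_u)|\le K'P(X)$, where $K'$ depends only on $K,\theta,p$. Let $\Delta_n$ be the set of $n$-tuples of distinct interior points of $J$. Call a family $\mathcal V$ of admissible functions *null* if
$$\int\sum_{u_1,\dots,u_n}\chi(u_1,\dots,u_n)\prod_{j=1}^n\Phi_j(\mathbf h_{u_j})\,d\tilde\eta=0 \tag{5}$$
for all $n\ge1$, all $\chi\in C_c(\Delta_n)$ and all $\Phi_1,\dots,\Phi_n\in\mathcal V$. The sum runs over midpoints of $X$.

A null family stays null when we add linear combinations. Since $P^ne^{-P}$ is bounded, it also stays null when we add pointwise limits of sequences with common $K,\theta$. It suffices that the convergence hold at every $\mathbf h_u$ for $|\eta|$-almost every $X$.

**Step 1: short bars as centers.** A *pattern* $\pi$ is a list $(a_i,\kappa_i)_{i=0}^l$ with $\kappa_i>0$, $a_0=0$, and $a_i\ne0$ for $i\ge1$. With $\beta=(q-1)/2$, put
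$$w_i(h,y)=p\,h^{p-2}\big(\kappa_ih-\beta(y+a_i)^2\big)_+,\qquad w_i(0,y)=0 .$$
For $I\subseteq\{0,\dots,l\}$, let $g_I(\mathbf h,y)$ be the supremum of $\sum w_i(h_{j(i)},y)$ over partial injections $i\mapsto j(i)$ from $I$ to $\mathbb N$. Define
$$\Phi_\pi(\mathbf h)=\int_{\mathbb R}\big(g_{\{0\}}+g_{\{1,\dots,l\}}-g_{\{0,\dots,l\}}\big)(\mathbf h,y)\,dy .$$
The integrand is the gain lost when center $0$ has to compete with the others.

**Lemma A.1.** *The functions $\Phi_\pi$ are admissible and form a null family.*

**Step 2: greedy matchings.** Let $\Theta$ be the set of $\theta>0$ such that $|\eta|$-almost no barcode has a bar of half-length $\theta$. Its complement in $(0,\infty)$ is countable, because it consists of atoms of the finite measure $\int\sum_{(u,h)\in X}h^p\delta_h\,d|\tilde\eta|$.

Fix $\theta_1\ge\dots\ge\theta_l$ in $\Theta$. Given $\mathbf h$, go through $i=1,\dots,l$ and remove the largest remaining entry if it exceeds $\theta_i$. Let $\varrho$ be the number of entries removed, and put $\alpha=p-\frac12$.

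**Lemma A.2.** *For $0<\delta<1$, let $\pi_\delta$ be the pattern with $\kappa_0=\delta^{l+1}$, and with $\kappa_i=\delta^i$ and $a_i=(\kappa_i\theta_i/\beta)^{1/2}$ for $i\ge1$. Put $K_0=4p/(3\sqrt\beta)$. Then*
$$0\le\kappa_0^{-3/2}\Phi_{\pi_\delta}(\mathbf h)\le K_0h_1^\alpha\,1\{h_1\ge\theta_l/4\}.$$
*If no entry of $\mathbf h$ equals any $\theta_i$, then $\kappa_0^{-3/2}\Phi_{\pi_\delta}(\mathbf h)\to K_0(h_1^\alpha-h_{\varrho+1}^\alpha)$ as $\delta\to0$.*

We may therefore add all the functions $h_1^\alpha-h_{\varrho+1}^\alpha$ to the null family.

**Step 3: orthants.** Let $O=\{\mathbf h:h_i>\theta_i\text{ for }i\le l\}$, and let $\varrho'$ be the number of entries removed when only $\theta_2,\dots,\theta_l$ are used. On $O$ we have $\varrho=l$ and $\varrho'=l-1$.

Off $O$, let $j$ be the first index with $h_j\le\theta_j$. After processing the thresholds up to $\theta_j$, both procedures have removed exactly $h_1,\dots,h_{j-1}$. For the second procedure this uses $h_{i-1}>\theta_{i-1}\ge\theta_i$ for $2\le i\le j$. The two agree from then on, so $\varrho=\varrho'$.

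Subtracting the two functions from Step 2 therefore gives
$$(h_l^\alpha-h_{l+1}^\alpha)\,1_O .$$
For $L>l$, append $L-l$ equal thresholds and let them decrease to $0$ in $\Theta$. This gives $(h_L^\alpha-h_{L+1}^\alpha)1_O$. Summing over $L\ge l$ gives $h_l^\alpha1_O$.

On $(\theta_l,\infty)$, the function $h^{-\alpha}$ is a uniform limit of linear combinations of indicators $1\{h>\theta\}$ with $\theta\in\Theta$ and $\theta\ge\theta_l$. Each set $O\cap\{h_l>\theta\}$ is an orthant of the same kind, with thresholds $\max(\theta_i,\theta)$. Hence the indicators $1_O$ form a null family. Every limit in this step was taken with a common admissibility bound.

**Step 4: conclusion.** Fix $\theta\in\Theta$, and consider the point process of the pairs $(u,\mathbf h_u)$ whose largest half-length exceeds $\theta$. It has at most $P(X)/\theta^p$ points. Its factorial moment measures under $\tilde\eta$ are therefore finite, and they are carried by tuples of distinct midpoints.

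The orthants contained in $\{h_1>\theta\}$ form a $\pi$-system that contains this set and generates its Borel $\sigma$-algebra. By Step 3 and (5), all the factorial moment measures vanish.

Let $\psi\ge0$ be continuous with compact support on the space of bars. Choose $\theta\in\Theta$ so that $\psi=0$ for $h\le\theta$, and put
$$f(u,\mathbf h)=1-e^{-\sum_i\psi(u,h_i)},\qquad F(z)=\int\prod_u\big(1-z\,f(u,\mathbf h_u)\big)\,d\tilde\eta .$$
If $z\in\mathbb C$ is within $\theta^p$ of $[0,1]$, then each factor has modulus at most $1+\theta^p$. At most $P/\theta^p$ factors differ from $1$, so the product is bounded by $e^P$. Thus $F$ is holomorphic on a connected neighborhood of $[0,1]$.

We have $F(0)=0$ by (4) with $C=\emptyset$. The derivatives of $F$ at $0$ are integrals against the factorial moment measures, so they vanish too. Therefore
$$0=F(1)=\int\exp\Big(-\sum_{x\in X}\psi(x)\Big)\,d\tilde\eta(X).$$
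These integrands are bounded and closed under multiplication, and by (F1) they generate the Borel $\sigma$-algebra. The monotone class theorem gives $\tilde\eta=0$, and hence $\eta=0$. ∎

## Appendix B: Auxiliary statements

**Lemma B.1.** *Let $x=(u,h)$ and $c=(v,h')$.*

(i) *$\gamma(x,c)\le p\,h'h^{p-1}+2h'^p$, and the same holds with $h$ and $h'$ interchanged.*

(ii) *If $\gamma(x,c)>0$, then $|u-v|<K\sqrt{hh'}$, where $K$ depends only on $q$.*

(iii) *$\epsilon^{-2}\gamma\big(x,(u+\epsilon a,\epsilon^2\kappa)\big)\to p\,h^{p-2}(\kappa h-\beta a^2)$ as $\epsilon\to0$.*

*Proof.* Taylor's formula gives $N(a,1)=1+\beta a^2+o(a^2)$, and (iii) follows by homogeneity.

The ratio $(N(a,1)^2-1)/a^2$ is positive for $a\ne0$ by strict convexity, and has positive limits at $0$ and at infinity. Hence $N(a,b)^2\ge b^2+c_qa^2$ for some $c_q>0$. In particular $\gamma\le h^p+h'^p-|h-h'|^p$, which gives (i). If $\gamma>0$, then $N(u-v,h-h')<h+h'$. So $c_q(u-v)^2<4hh'$, which is (ii). ∎

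*Proof of Lemma A.1.* Fix patterns $\pi_1,\dots,\pi_n$ and $\chi\in C_c(\Delta_n)$. Constants $K$ may depend on these and on $p,q$. Let $M$ be $1$ plus the largest half-length in $X$, so that $(M-1)^p\le P(X)$.

*One pattern.* Consider the bars $c_i(s)=(s+\epsilon a_i,\epsilon^2\kappa_i)$. For small $\epsilon$ they lie in $J$, uniformly for $s$ in a compact subset of its interior. Write $G_I(s)=G(X,\{c_i(s):i\in I\})$ and
$$D=G_{\{0\}}+G_{\{1,\dots,l\}}-G_{\{0,\dots,l\}},\qquad Q=e^{G_{\{0\}}}+e^{G_{\{1,\dots,l\}}}-e^{G_{\{0,\dots,l\}}}-1 .$$
Lemma B.1(i) gives $0\le G_I\le K\epsilon^2M^{p-1}$, and therefore
$$|Q-D|\le K\epsilon^4M^{2p}e^{KM^{p-1}}. \tag{6}$$

The function $G(X,\cdot)$ is monotone and subadditive, so $0\le D\le G_{\{0\}}$. It is additive over groups of centers when no bar of $X$ has positive gain with two different groups. Thus $D(s)\ne0$ requires a bar $(u,h)$ with positive gain for both $c_0(s)$ and some $c_i(s)$, $i\ge1$. These two centers have midpoints $\epsilon|a_i|$ apart. By Lemma B.1(ii), such a bar satisfies
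$$h\ge\theta_0,\qquad|u-s|\le K\epsilon\sqrt M, \tag{7}$$
where $\theta_0>0$ depends only on the pattern and $q$. At most $P/\theta_0^p$ bars have $h\ge\theta_0$, so
$$\epsilon^{-3}\int D(s)\,ds\le KM^pP. \tag{8}$$

Fix $X$, a midpoint $u$ of $X$ and $y\in\mathbb R$. We claim that
$$\epsilon^{-2}G_I(u+\epsilon y)\to g_I(\mathbf h_u,y). \tag{9}$$
Discarding the bars with $h\le\tau$ changes either side by at most $K(\tau^{p-1}+\epsilon^{2p-2})$. Finitely many bars remain. Those with another midpoint eventually have no positive gain by Lemma B.1(ii), and Lemma B.1(iii) applies to those with midpoint $u$. Since $p>1$, letting $\tau\to0$ proves (9).

By (7) and (9), $\Phi_\pi$ vanishes when $h_1<\theta_0$. Moreover $0\le\Phi_\pi\le\int g_{\{0\}}\,dy\le Kh_1^{\alpha}$. Hence $\Phi_\pi$ is admissible.

*Products.* Let $D_j,Q_j$ belong to $\pi_j$, and let $\mathbf s\in\operatorname{supp}\chi$. Expanding $\prod_jQ_j(s_j)$ gives $4^n$ signed exponentials of sums of gains.

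Suppose $M\le1/\epsilon$. A bar with positive gain for a center in the $j$th group then has its midpoint within $K\sqrt\epsilon$ of $s_j$. The coordinates of $\mathbf s$ are uniformly separated, so for small $\epsilon$ the gains add. Each term is then $\pm e^{G(X,C)}$, where $C$ is the union of the centers involved and does not depend on $X$.

Suppose instead $M>1/\epsilon$. After multiplication by $e^{-P}$, both the term and $e^{G(X,C)}$ have modulus at most $\exp(-(M-1)^p+KM^{p-1})\le\exp(-\epsilon^{-p}/2)$ for small $\epsilon$.

Consequently, (4) gives
$$\epsilon^{-3n}\iint\chi(\mathbf s)\prod_jQ_j(s_j)\,d\mathbf s\,d\tilde\eta\to0 . \tag{10}$$

By (6) and (8), the normalized inner integral is bounded by a polynomial in $P$ times $e^{KM^{p-1}}$. This is $O(e^P)$, so dominated convergence applies. For fixed $X$, the same estimates show that replacing each $Q_j$ by $D_j$ changes the normalized inner integral by $O(\epsilon)$.

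By (7), for small $\epsilon$ each $D_j$ is supported in finitely many disjoint intervals of length $O(\epsilon)$ around midpoints of $X$. Substitute $s_j=u_j+\epsilon y_j$ in each interval. By (9) and bounded convergence, the normalized inner integral tends to
$$\sum_{u_1,\dots,u_n}\chi(u_1,\dots,u_n)\prod_j\Phi_{\pi_j}(\mathbf h_{u_j}).$$
Thus (10) yields (5). ∎

*Proof of Lemma A.2.* Substitute $y=(\kappa_0/\beta)^{1/2}z$. The weights become
$$w_0(h)=\kappa_0\,p\,h^{p-2}(h-z^2)_+,\qquad w_i(h)=\delta^i\,p\,h^{p-2}\Big(h-\big(\sqrt{\theta_i}+\delta^{(l+1-i)/2}z\big)^2\Big)_+ .$$
For $t\ge0$, the function $h^{p-2}(h-t)_+=h^{p-1}(1-t/h)_+$ is nondecreasing, and strictly increasing where positive. So only $h_1,\dots,h_{l+1}$ need be used in a matching.

The integrand of $\Phi_{\pi_\delta}$ lies between $0$ and $w_0(h_1)$, and $\int w_0(h)\,dy=K_0\kappa_0^{3/2}h^\alpha$. The integrand vanishes unless some entry $h$ has $w_0(h)>0$ and $w_i(h)>0$ for some $i\ge1$. This forces $\sqrt{\theta_i}<2\sqrt h$, and the stated bound follows.

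Now fix $\mathbf h$ with no entry equal to any $\theta_i$, and fix $z$. Let the indices $1,\dots,l$ take entries by the greedy rule of Step 2, and let index $0$ then take the largest remaining entry $h_{\varrho+1}$. We claim that this is optimal for small $\delta$, both with and without index $0$.

Compare it with a matching that uses only positive weights. For small $\delta$, such a matching assigns to an index $i\ge1$ only entries exceeding $\theta_i$. Suppose $i\ge1$ is the first index at which the two matchings assign different values, counting no assignment as the value $0$. The greedy matching gains at least a positive constant times $\delta^i$ at this index. All later indices and index $0$ together contribute $O(\delta^{i+1})$. If there is no such $i$, then the greedy choice for index $0$ is best. There are finitely many competitors, so the claim follows.

The integrand therefore equals $w_0(h_1)-w_0(h_{\varrho+1})$ for all small $\delta$. Dominated convergence in $z$ gives the limit. ∎
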